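\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Negative cables, quasipositive braids, and complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $(2,q)$ cables of torus knots are cut out of the three-sphere by a complex curve: the torus knot must be positive, and $q$ must exceed $-2g$, where $g$ is its genus. This answers a question of Hedden for these knots and computes their smooth four-genus. We also show that every sequence of cabling coefficients, of arbitrary signs, occurs for some iterated torus knot bounding a complex curve. The same braid identity solves the symplectic $A_\mu$-realization problem in every even degree $d$: the largest $A_\mu$ singularity on a symplectic plane curve of degree $d$ has $\mu=\frac34d(d-2)+1$.
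\end{abstract}

\keywords{cable knot, complex curve, quasipositive braid, four-genus, symplectic curve}

\maketitle

\section{Introduction}

A construction of Rudolph \cite{Rudolph} turns a product of conjugates of the positive generators of the braid group into a piece of an algebraic curve in $\C^2$. Such a product, and the link obtained by closing it, are called \emph{quasipositive}. Boileau and Orevkov \cite{BO} proved the converse. Thus a knot is the transverse intersection of a complex curve with the unit sphere $S^3\subset\C^2$ exactly when it is quasipositive. In this case we say that it \emph{bounds a complex curve}.

The classical examples are the links of plane curve singularities, which are iterated cables of the unknot. We write $K_{p,q}$ for the $(p,q)$ cable of $K$, where $p\geq2$ is the winding number and $q$ is measured against the Seifert framing. We write $T_{m,n}$ for a torus knot, $g(K)$ for the Seifert genus, and $g_4(K)$ for the smooth four-genus. By comparing the contact structure of a fibered knot with those of its cables, Hedden \cite[Corollary 1.4]{Hedden} showed that the fiber surface of an iterated torus knot can be pushed onto a complex curve precisely when all cabling coefficients are positive. This settled the second half of his Question 1.3. The first half, in which the genus of the curve is unrestricted, was left open.

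\begin{question}[Hedden]\label{q}
Which iterated torus knots bound complex curves?
\end{question}

For torus knots the answer is again positivity. After one further cabling it is not. Our first result gives the full answer for $(2,q)$ cables of torus knots.

\begin{thm}\label{thm:main}
Let $K$ be a non-trivial torus knot of genus $g$, and let $q$ be odd. Then $K_{2,q}$ bounds a complex curve if and only if
\begin{itemize}
\item $K$ is a positive torus knot, and
\item $q>-2g$.
\end{itemize}
\end{thm}

The smallest example with $q<0$ is the $(2,-1)$ cable of the right-handed trefoil. It is a fibered knot of genus two which induces an overtwisted contact structure \cite[Theorem 1.2]{Hedden}, and yet it bounds a complex curve of genus one. Theorem \ref{thm:main} holds more generally for the Coxeter knots defined in Section \ref{sec:cox}, and so does the following consequence of its proof.

\begin{cor}\label{cor:genus}
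If $K$ is a non-trivial positive torus knot of genus $g$, then for all odd $q$,
$$g_4(K_{2,q})=\max\left\{2g+\frac{q-1}{2},\ \frac{-q-1}{2}\right\}.$$
\end{cor}

Negative coefficients are not special to winding number two. For each $p$, the admissible range of negative $q$ grows linearly with the genus of a large torus knot, and the process can be repeated.

\begin{thm}\label{thm:general}
Let $K=T_{m,n}$ with $m,n\geq2$, and let $g=g(K)$.
\begin{enumerate}
\item The knot $K_{p,q}$ bounds a complex curve if $q\geq-\lfloor\frac m2\rfloor\lfloor\frac n{2p-2}\rfloor$. It does not if $q<1-\frac{2pg}{p-1}$.
\item Fix $m$ and any cabling parameters $(p_1,q_1),\dots,(p_r,q_r)$. The corresponding iterated cable of $K$ bounds a complex curve for all sufficiently large $n$.
\end{enumerate}
No iterated cable of the mirror image of $K$ bounds a complex curve.
\end{thm}

Cables with negative twisting are closely related to an old problem on plane curves. Recall that the $A_\mu$ singularity is the germ $y^2=x^{\mu+1}$. The \emph{$A_\mu$-realization problem} asks how large $\mu$ can be on a curve of degree $d$; see \cite{GLS}. The known upper bounds have leading term $\frac34d^2$. Orevkov \cite{Orevkov} constructed algebraic curves with $\mu\sim\frac7{12}d^2$ and pseudoholomorphic ones with $\mu\sim\frac23d^2$. Baader and Feller \cite{BF} solved an asymptotic version for smooth cobordisms between torus links, up to an error linear in $d$. The identity behind Theorem \ref{thm:main} gives an exact answer for symplectic curves of even degree. Here a \emph{symplectic curve} is a closed surface in $\CP$ which is symplectically embedded away from finitely many points, where it is modeled on complex curve singularities.

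\begin{thm}\label{thm:A}
For $d\geq2$, set
$$\mu(d)=\begin{cases}\frac34d(d-2)+1& d\text{ even,}\\[2pt] \frac34(d-1)^2& d\text{ odd.}\end{cases}$$
There is a symplectic curve of degree $d$ in $\CP$ whose only singular point has type $A_{\mu(d)}$. If $d$ is even, no symplectic curve of degree $d$ has an $A_\mu$ singularity with $\mu>\mu(d)$.
\end{thm}

For $d=4,5,6$ this gives the classical values $A_7$, $A_{12}$, $A_{19}$. In degree eight it gives $A_{37}$.

\begin{remark}
That doubling the strands of a braid can create room for negative twisting is already visible in Orevkov's factorizations \cite{Orevkov} and in the quasipositive $2$-cables discussed by J\"oricke \cite{Joricke}. The idea of collecting crossings into a single twist region also goes back to \cite{Orevkov}, and the analogue for three-braids of the merging of bands used below appears in \cite{Orevkov3}. What is new here is a way of doing this without loss, so that the signature bound is attained. On the side of Hedden's genus constraint, Iida and Suzuki \cite{IS} have recently shown that a quasipositive knot with $g_4=g$ is strongly quasipositive.
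\end{remark}

Theorem \ref{thm:main} and Corollary \ref{cor:genus} are proved in the next section, and the remaining two theorems in Section \ref{sec:other}. The obstructions come from knot Floer homology and the signature. The main work is the construction, which takes place entirely in the braid group.

We do not determine the exact threshold for $p\geq3$, so Question \ref{q} remains open in that range. We also make no claim that the closed curves of Theorem \ref{thm:A} can be made algebraic.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has three steps. We first analyze a pair of parallel strands which travels around $k$ others. We then apply the result to a normal form for torus knots, one strand at a time. Finally, we show that the bound obtained cannot be improved.

\subsection{Quasipositivity as an order}

We regard $B_k=\langle\s_1,\dots,\s_{k-1}\rangle$ as a subgroup of $B_{k+1}$, and write $|x|$ for the exponent sum of a braid $x$. A \emph{band} is a conjugate of $\s_1$. We write
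$$x\geq y\quad\text{if $xy^{-1}$ is a (possibly empty) product of bands.}$$
Quasipositive braids form a conjugation invariant monoid. Hence $\geq$ is transitive, and it is preserved by multiplication on either side. In particular, inequalities can be multiplied together, and deleting a band from a word makes the word smaller.

Put $\delta_k=\s_1\cdots\s_{k-1}$, and let $\Delta_k^2=\delta_k^k$ be the full twist, which is central in $B_k$. Let
$$L_j=\Delta_j^2\Delta_{j-1}^{-2}=\s_{j-1}\cdots\s_1\s_1\cdots\s_{j-1}$$
be the braid in which strand $j$ encircles the first $j-1$ strands. It commutes with $B_{j-1}$. We will use the standard identity
\begin{equation}\label{eq:twist}
(\delta_k\s_k^2)^k=\Delta_{k+1}^2.
\end{equation}
In $B_k$ define
$$a_k=\s_{k-1}\s_{k-3}\cdots,\qquad b_k=\s_{k-2}\s_{k-4}\cdots,$$
where the products run over positive indices. Each is a product of commuting generators, and $b_k\in B_{k-1}$. Let $\Theta_k$ be the abelian group generated by the letters of $a_k$.

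\begin{lem}\label{lem:cox}
Any product of $\s_1,\dots,\s_{k-1}$, each taken once, is conjugate to $\delta_k$ by an element of $B_{k-1}$.
\end{lem}

\begin{proof}
Write the product as $u\s_{k-1}v$ with $u,v\in B_{k-1}$, and conjugate by $v$ to get $vu\s_{k-1}$. By induction, $vu$ is conjugate to $\delta_{k-1}$ by an element of $B_{k-2}$. This element commutes with $\s_{k-1}$.
\end{proof}

\subsection{Behavior of a doubled strand along a loop}\label{sec:loop}

Fix $k\geq2$. In $B_{k+2}$ we use the abbreviations
$$s=\s_{k-1},\qquad e=\s_k,\qquad t=\s_{k+1},\qquad Z=\Delta_k^2,\qquad e_{i,j}=s^it^j\,e\,t^{-j}s^{-i}.$$
Each $e_{i,j}$ is a band. Since $s$ and $t$ commute, the braid relations give
\begin{align}
e_{i,j}\,e_{i+1,j}&=s\,e_{i,j}=e_{i+1,j}\,s,\label{eq:s}\\
e_{i,j}\,e_{i,j+1}&=t\,e_{i,j}=e_{i,j+1}\,t.\label{eq:t}
\end{align}
Iterating, we obtain for $r\geq0$
\begin{equation}\label{eq:move}
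e_{i,j}\,e_{i+1,j}^{\,r}=s^re_{i,j},\qquad e_{i,j}^{\,r}\,e_{i+1,j}=e_{i+1,j}\,s^r,\qquad t^re_{i,j}=e_{i,j}\,e_{i,j+1}^{\,r}.
\end{equation}
Thus a single band lets us move an arbitrarily long twist region from one arc to a neighboring one.

Let $\La=\Delta_{k+2}^2Z^{-1}t^{-2}$. This is the braid obtained from $L_{k+1}$ by doubling the last strand. It commutes with $B_k$ and with $t$. The following inequality is the main tool of the paper.

\begin{prop}\label{prop:loop}
Let $c$ be conjugate to $\delta_k$ by an element of $B_{k-1}$. Then for every $j\in\Z$,
$$\La Z\,c^{-1}t^{-2k}\ \geq\ e_{0,j}\cdot\big(c\,e_{0,j+2}\,c^{-1}\big)\cdot Z\cdot e_{0,j+2k}.$$
\end{prop}

\begin{proof}
The group $B_{k-1}$ commutes with $\La$, $Z$, $e$ and $t$, so we may assume that $c=\delta=\delta_k$. Write $f_j=e_{0,j}$. Doubling the last strand in \eqref{eq:twist} gives
$$\La Z=(\delta\,et^2e)^k.$$
The braid $et^2e=t^2f_{-2}f_0$ commutes with $t$, and therefore equals $t^2f_jf_{j+2}$ for every $j$. We use the index $j+2l$ in the factor numbered $l$, for $l=0,\dots,k-1$. Since $t$ also commutes with $\delta$, this yields
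$$\La Z=t^{2k}\,\delta f_j\cdot\prod_{l=1}^{k-1}\big(f_{j+2l}\,\delta\,f_{j+2l}\big)\cdot f_{j+2k}.$$
Now $\delta=\delta_{k-1}s$, where $\delta_{k-1}$ commutes with every $f_i$, and $f_isf_i=sf_is$. Hence $f_i\delta f_i=\delta f_is$, and
$$\La Z\,\delta^{-1}t^{-2k}=f_j\cdot\prod_{l=1}^{k-1}\big(\delta f_{j+2l}\,s\big)\cdot f_{j+2k}.$$
Delete the bands $f_{j+2l}$ with $2\leq l\leq k-1$. What remains of the middle product is $\delta f_{j+2}\delta^{-1}(\delta s)^{k-1}$. Finally, $(\delta s)^{k-1}=Z$ by \eqref{eq:twist}.
\end{proof}

\begin{remark}
The weaker inequality $\La\geq t^{2k}\delta_k$ is the braid monodromy of the curve $y=x^{k+1}$ together with its inflectional tangent. The value of Proposition \ref{prop:loop} is that it identifies the bands at the two ends, and that it leaves the conjugate $c$ free.
\end{remark}

We use both features when the loop is repeated. The end bands of consecutive loops merge into extra copies of $t$, and the braids $c$ can be chosen so that their product consists of twist regions.

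\begin{prop}\label{prop:power}
For every $h\geq0$ we have $e\,\La^h\geq t^{(2k+1)h}\,b_k^h\,a_k^h$.
\end{prop}

\begin{proof}
The case $h=0$ is clear. Put $c_l=b_k^{\,l}(b_ka_k)b_k^{-l}$. By Lemma \ref{lem:cox}, each $c_l$ is conjugate to $\delta_k$ by an element of $B_{k-1}$. Moreover,
$$c_{h-1}\cdots c_1c_0=b_k^ha_k^h.$$
Apply Proposition \ref{prop:loop} to $c_l$ with $j=(2k+1)l+1$, and delete the second band. With $f_j=e_{0,j}$ as before, we get
$$\La Zc_l^{-1}t^{-2k}\ \geq\ f_{(2k+1)l+1}\,Z\,f_{(2k+1)(l+1)}.$$
Multiply these inequalities for $l=0,\dots,h-1$, and then multiply on the left by $e=f_0$. On the right-hand side each $Z$ is now preceded by a pair $f_if_{i+1}$, which equals $tf_i$ by \eqref{eq:t}. Deleting all remaining bands $f_i$ gives
$$e\,\La^hZ^h\,(b_k^ha_k^h)^{-1}\,t^{-2kh}\ \geq\ (tZ)^h.$$
The proposition follows, since $t$ and $Z$ commute with each other and with $B_k$.
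\end{proof}

\subsection{Quasipositive cables of Coxeter knots}\label{sec:cox}

Given integers $h_2,\dots,h_n\geq0$, set
\begin{equation}\label{eq:beta}
\beta_j=\s_1L_2^{h_2}\,\s_2L_3^{h_3}\cdots\s_{j-1}L_j^{h_j}\in B_j\qquad(1\leq j\leq n).
\end{equation}
We call the closure of $\beta_n$ a \emph{Coxeter knot}, following \cite{OR,GL}. It is the closure of a positive braid, so its genus $g$ satisfies
\begin{equation}\label{eq:g}
g=\sum_{j=2}^n(j-1)h_j,\qquad |\beta_n|=n-1+2g.
\end{equation}
The next fact is known (see \cite{GL}), but we include a proof.

\begin{lem}\label{lem:torus}
Every positive torus knot is a Coxeter knot.
\end{lem}

\begin{proof}
Represent $T_{n,m}$ by $n$ points of $\C\setminus\{0\}$, where the argument of the $j$th point increases at constant speed from $\theta_{j-1}$ to $\theta_j$, and $\theta_j=2\pi jm/n$. The arguments are distinct at all times, so the radii may be chosen freely. Let the $j$th point first travel along the circle of radius $j$. Then close up radially: for $j<n$ the $j$th point moves out to radius $j+1$ along the ray $\theta_j$, while the $n$th point moves in to radius $1$ along the positive real axis.

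For $0<j<n$ we have $\theta_j\notin2\pi\Z$. We may therefore increase $\theta_j$ to just below $2\pi\lceil jm/n\rceil$ without creating a collision in either stage. With $h_j=\lceil jm/n\rceil-\lceil(j-1)m/n\rceil$, the first stage becomes $L_2^{h_2}\cdots L_n^{h_n}$ and the second becomes $\s_{n-1}\cdots\s_1$. So the knot is the closure of $u_n$, where
$$u_j=\s_{j-1}\cdots\s_1\,L_2^{h_2}\cdots L_j^{h_j}=\s_{j-1}\,u_{j-1}\,L_j^{h_j}.$$
The braid $u_{j-1}\in B_{j-1}$ commutes with $L_i$ and $\s_i$ for all $i\geq j$. We can thus move $u_{n-1}$ to the end of the word and then cyclically to the front, do the same with $u_{n-2}$, and so on. This conjugates $u_n$ to $\beta_n$.
\end{proof}

Let $\kappa\colon B_n\to B_{2n}$ be the homomorphism which doubles every strand, so that
$$\kappa(\s_i)=\s_{2i}\s_{2i-1}\s_{2i+1}\s_{2i}.$$
Conjugation by $\kappa(\beta)$ permutes the generators of $\Theta_{2n}$ according to the permutation of $\beta$. If $\beta$ closes to a knot $K$ and $v\in\Theta_{2n}$, then $\kappa(\beta)v$ closes to the cable $K_{2,q}$ with
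\begin{equation}\label{eq:q}
q=2|\beta|+|v|.
\end{equation}
This cable is a two-component link when $q$ is even.

\begin{thm}\label{thm:link}
Let $K$ be a Coxeter knot of genus $g$. Then $K_{2,q}$ is quasipositive for every $q\geq-2g$. The link $K_{2,-2g}$ bounds a surface in $B^4$ of Euler characteristic $2-2g$ with no closed components.
\end{thm}

\begin{proof}
Put $N_j=2(j-1)+6\sum_{i=2}^j(i-1)h_i$. We prove the following statement by induction on $j$.

\smallskip
\noindent $(\ast_j)$\quad \emph{For every $r\geq0$ there is $v\in\Theta_{2j}$ with}
$$\kappa(\beta_j)\,v\,b_{2j}^{\,r}\geq1\qquad\text{and}\qquad|v|=-N_j-r(j-1).$$

\noindent For $j=1$ we have $\beta_1=b_2=1$, and we take $v=1$.

For $j\geq2$, use the notation of Section \ref{sec:loop} with $k=2j-2$, and write $h=h_j$, $a=a_k$, $b=b_k$. Then
$$\kappa(\beta_j)=\kappa(\beta_{j-1})\,X\La^h,\qquad X=este,\qquad b_{2j}=eb.$$
Note that $b$ commutes with $e$ and $t$. The braid $X=st\,e_{-1,-1}\,e$ commutes with $st$, so it also equals $e_{-1,-1}\,e\,st$. Set
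$$w=(st)^{-1}\,a^{-h}\,t^{-(2k+1)h-1}\in\Theta_{2j}.$$
Proposition \ref{prop:power} gives $X\La^hw\geq e_{-1,-1}\,b^h\,t^{-1}$. By the first relation in \eqref{eq:move},
\begin{align*}
X\La^h\,w\,b_{2j}^{\,r}\ &\geq\ e_{-1,-1}\,e_{0,-1}^{\,r}\,t^{-1}\,b^{h+r}\\
&=\ s^r\,e_{-1,-1}\,t^{-1}\,b^{h+r}\ \geq\ s^r\,t^{-1}\,b^{h+r}.
\end{align*}
Let $v'\in\Theta_{2j-2}$ be given by $(\ast_{j-1})$, applied with $h+r$ in place of $r$. Then
$$\kappa(\beta_{j-1})\,(v's^{-r}t)\,X\La^h\,w\,b_{2j}^{\,r}\ \geq\ \kappa(\beta_{j-1})\,v'\,b^{h+r}\ \geq\ 1.$$
Slide $v's^{-r}t$ to the right through $X\La^h$. The left-hand side becomes $\kappa(\beta_j)\,v\,b_{2j}^{\,r}$ for some $v\in\Theta_{2j}$. Since $|a|=j-1$ and $2k+1=4j-3$, we find
\begin{align*}
|v|&=|v'|-r+1+|w|\\
&=-N_{j-1}-(h+r)(j-2)-r-2-(5j-4)h\ =\ -N_j-r(j-1).
\end{align*}
This proves $(\ast_j)$.

Now take $j=n$ and $r=0$. By \eqref{eq:g} we have $N_n=2(n-1)+6g$. By \eqref{eq:q}, the quasipositive braid $\kappa(\beta_n)v$ closes to $K_{2,-2g}$. Multiplying it by positive powers of $\s_1$ gives all larger values of $q$.

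The braid $\kappa(\beta_n)v$ has $2n$ strands, and it is a product of $4|\beta_n|-N_n=2(n-1)+2g$ bands. The surface formed by $2n$ disks and these bands has Euler characteristic $2-2g$.
\end{proof}

\subsection{Determination of the cables which bound complex curves}\label{sec:obstruct}

To see that Theorem \ref{thm:link} is sharp, we use the Ozsv\'ath--Szab\'o invariant $\tau$ and Hom's invariant $\varepsilon\in\{-1,0,1\}$. Both change sign under mirroring. We need the following results.

\begin{prop}\label{prop:known}
Let $J$ be a knot.
\begin{enumerate}
\item \textup{(\cite{Plam})} If $J$ is quasipositive, then $\tau(J)=g_4(J)$.
\item \textup{(\cite[Corollary 4]{Hom})} If $g_4(J)=|\tau(J)|$, then $\varepsilon(J)=\operatorname{sgn}\tau(J)$.
\item \textup{(\cite[Theorems 1 and 2]{Hom})} If $\varepsilon(J)\neq0$, then $\varepsilon(J_{p,q})=\varepsilon(J)$. If $\varepsilon(J)=1$, then
$$\tau(J_{p,q})=p\,\tau(J)+\tfrac12(p-1)(q-1).$$
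\item \textup{(\cite{Lith,Murasugi})} The knots $J_{2,q}$ and $T_{2,q}$ have the same signature. Hence $2g_4(J_{2,q})\geq|q|-1$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm:main}:}

By (1) and (2), a quasipositive knot has $\varepsilon\geq0$. A non-trivial positive braid knot $K$ has $\tau(K)=g(K)>0$ and $\varepsilon(K)=1$. By (3), every iterated cable of its mirror image has $\varepsilon=-1$, and so is not quasipositive. This disposes of negative torus knots.

Now let $K$ be a non-trivial positive torus knot, or any non-trivial Coxeter knot. If $q>-2g$, then $K_{2,q}$ is quasipositive by Lemma \ref{lem:torus} and Theorem \ref{thm:link}. Conversely, suppose that $K_{2,q}$ is quasipositive and $q<0$. Then (1), (3) and (4) give
$$-q-1\ \leq\ 2g_4(K_{2,q})\ =\ 2\tau(K_{2,q})\ =\ 4g+q-1.$$
Thus $q\geq-2g$, and the inequality is strict because $q$ is odd. $\Box$

\bigskip

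\noindent{\bf Proof of Corollary \ref{cor:genus}:}

If $q>-2g$, the cable is quasipositive, so $g_4=\tau=2g+\frac12(q-1)$. This is the larger of the two terms.

If $q<-2g$, start from the surface which Theorem \ref{thm:link} provides for $K_{2,-2g}$. Attach $|q|-2g$ negatively twisted bands between the two strands of the cable. The result has boundary $K_{2,q}$, no closed components, and Euler characteristic $2-|q|$. It is therefore connected, of genus $\frac12(|q|-1)$. This is minimal by Proposition \ref{prop:known}(4), and it is now the larger of the two terms. $\Box$

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:A}}\label{sec:other}

\subsection{Cables with larger winding number}

Let $\kappa_p\colon B_n\to B_{np}$ replace each strand by a tube of $p$ parallel strands. Let $\rho_i$ be a copy of $\delta_p$ inside the $i$th tube. Conjugation by $\kappa_p(\beta)$ permutes the commuting braids $\rho_i$. If $\beta$ closes to a knot $K$, then
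$$\beta_{p,q}=\kappa_p(\beta)\,\rho_1^{\,q-p|\beta|}$$
closes to $K_{p,q}$. In this case $\beta$ permutes the tubes cyclically, so the conjugacy class of $\kappa_p(\beta)\prod\rho_i^{n_i}$ depends only on $\sum n_i$.

\begin{lem}\label{lem:poly}
In $B_{2p}$ we have
$$\kappa_p(\s_1)\,\rho_1^{-p}\geq1\qquad\text{and}\qquad\kappa_p(\s_1^{2p-2})\,\rho_1^{-p^2}\rho_2^{-(p-1)^2}\geq1.$$
\end{lem}

\begin{proof}
Suppose $F(x,y)$ is monic in $y$ and has no repeated factor. As $x$ travels around a large circle, the roots of $F(x,\cdot)$ trace out a quasipositive braid \cite{Rudolph}.

Take first $F=\prod_{i=1}^p(y^2-x-i)$. Its roots are approximately $\pm(x^{1/2}+\frac i2x^{-1/2})$. They form two tubes which are exchanged, while each tube makes a negative half twist. Sliding one half twist through the crossing conjugates this braid to $\kappa_p(\s_1)\rho_1^{-p}$.

Next take
$$F=y\,\big(y^{p-1}(y-x^{p-1})^p-1\big).$$
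For large $x$ the roots lie in two tubes, centered at $0$ and $x^{p-1}$, and these centers trace out $\s_1^{2p-2}$. The first tube contains $0$ and $p-1$ roots asymptotic to distinct non-zero multiples of $x^{-p}$. It therefore makes $p$ negative full twists, which is $\rho_1^{-p^2}$. In the second tube we have $(y-x^{p-1})^p\sim x^{-(p-1)^2}$. Up to conjugation inside the tube, this gives $\rho_2^{-(p-1)^2}$.
\end{proof}

\begin{prop}\label{prop:gain}
Let $\beta$ be a braid whose closure is a knot. Suppose that $\beta\geq\gamma$, where $\gamma$ is a product of $j$ conjugates of $\s_1^{2p-2}$. Then $\beta_{p,q}\geq\s_1^{q+j}$ for all $q\geq-j$.
\end{prop}

\begin{proof}
Write $\beta$ as a product of bands and $j$ conjugates of $\s_1^{2p-2}$, and apply Lemma \ref{lem:poly} to each factor. Since
$$p^2+(p-1)^2=p(2p-2)+1,$$
we obtain a quasipositive braid $\kappa_p(\beta)\prod\rho_i^{n_i}$ with $\sum n_i=-p|\beta|-j$. This braid is conjugate to $\beta_{p,-j}$. Hence $\beta_{p,q}\geq\rho_1^{q+j}\geq\s_1^{q+j}$.
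\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:general}:}

By Lemma \ref{lem:cox}, $T_{m,n}$ is the closure of $\beta=(a_mb_m)^n$. We have $\beta\geq a_m^n$, which is a product of $\lfloor m/2\rfloor$ conjugates of $\s_1^n$. Proposition \ref{prop:gain} now gives the first half of (1). For the second half, a quasipositive knot has $\tau\geq0$, while
$$\tau(K_{p,q})=pg+\tfrac12(p-1)(q-1).$$

For (2), Proposition \ref{prop:gain} shows the following. If a braid $\beta$ is at least a conjugate of $\s_1^N$, then $\beta_{p,q}\geq\s_1^{N'}$ with $N'=q+\lfloor N/(2p-2)\rfloor$, provided $N'\geq0$. Apply this $r$ times, starting from $N=n$. If $n$ is large, every exponent which arises is non-negative.

The statement about the mirror image was proved in Section \ref{sec:obstruct}. $\Box$

\subsection{Large $A_\mu$ singularities}

The existence part of Theorem \ref{thm:A} rests on the following statement about the full twist.

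\begin{thm}\label{thm:twist}
For every $d\geq2$ we have $\Delta_d^2\geq\s_1^{\mu(d)+1}$.
\end{thm}

\begin{proof}
Call $S\in B_k$ \emph{admissible} if $S=b_k^{\,r}v$, where $r\geq0$ and $v$ is a positive word in the generators of $\Theta_k$. We claim that for $k\geq2$ and admissible $S\in B_{k+2}$, there is an admissible $S'\in B_k$ such that
\begin{equation}\label{eq:step}
\Delta_{k+2}^2\,S\ \geq\ \text{a conjugate of }\Delta_k^2\,S',\qquad|S'|=|S|+3k.
\end{equation}

Use the notation of Section \ref{sec:loop}. Write $S=e^rb_k^{\,r}\,v\,t^M$ with $v\in\Theta_k$ positive and $M\geq0$. Apply Proposition \ref{prop:loop} with $c=a_kb_k$ and $j=-2$. Every letter of $c$ other than $s$ commutes with $e$, and the letters of $a_k$ commute with $s$. Hence $c\,e\,c^{-1}=e_{1,0}$. Deleting the last band and canceling $Z$, we get
$$\La\ \geq\ t^{2k}\,e_{0,-2}\,e_{1,0}\,a_kb_k.$$
Put $M'=M+2k+1$. Since $\Delta_{k+2}^2=t^2\La Z$ is central, we may insert it just after $e^r$, and this gives
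$$\Delta_{k+2}^2\,S\ \geq\ e^r\,t^{M'+1}\,e_{0,-2}\,e_{1,0}\cdot Z\,a_k\,b_k^{\,r+1}\,v.$$
By \eqref{eq:t} and \eqref{eq:move},
$$t^{M'+1}e_{0,-2}=t^{M'}e_{0,-1}\,t=e_{0,-1}\,e^{M'}\,t\ \geq\ e^{M'},$$
and
$$e^{r+M'}e_{1,0}=e_{1,0}\,s^{r+M'}\ \geq\ s^{r+M'}.$$
Therefore
$$\Delta_{k+2}^2\,S\ \geq\ Z\,s^{r+M'}a_k\,b_k^{\,r+1}\,v.$$
The right-hand side is conjugate to $ZS'$, where $S'=b_k^{\,r+1}\,v\,s^{r+M'}a_k$ is admissible. Since $|a_k|+|b_k|=k-1$, we have
$$|S'|-|S|=(2k+1)+(k-1)=3k.$$
This proves \eqref{eq:step}.

Because $\Delta_d^2$ is central, an inequality $\Delta_d^2\geq x$ remains true when $x$ is conjugated. We may thus apply \eqref{eq:step} repeatedly, starting from $S=1$ in $B_d$.

If $d=2n$, we end in $B_2$ with
$$|S|=3\big(2+4+\dots+(d-2)\big)=3n(n-1).$$
So $\Delta_d^2\geq\s_1^{3n(n-1)+2}$, as required.

If $d=2n+1$, we end in $B_3$ with $S=\s_1^r\s_2^M$ and
$$r+M=3\big(3+5+\dots+(d-2)\big)=3n^2-3.$$
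Put $f_j=\s_2^j\s_1\s_2^{-j}$. As in the proof of Proposition \ref{prop:loop}, we have $\Delta_3^2=f_1f_3\s_2^4$ and $\s_1f_1=f_1\s_2$. Hence
$$\Delta_3^2\,S=\s_1^r\,f_1f_3\,\s_2^{M+4}=f_1\,\s_2^r\,f_3\,\s_2^{M+4}\ \geq\ \s_2^{3n^2+1}.$$
Since $\s_2$ is conjugate to $\s_1$, this completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:A}:}

Theorem \ref{thm:twist} factors $\Delta_d^2$ into bands and one copy of $\s_1^{\mu(d)+1}$. Every factorization of $\Delta_d^2$ into conjugates of positive powers of $\s_1$ is the braid monodromy of a symplectic curve of degree $d$ in $\CP$; see \cite{KK} and \cite{Orevkov}. A factor $\s_1^N$ with $N\geq2$ corresponds to an $A_{N-1}$ singularity. A band corresponds to a smooth point at which the curve is tangent to the pencil of lines. This gives the required curve.

For the upper bound, let $d$ be even and consider a symplectic curve of degree $d$ with an $A_\mu$ singularity. Replace a neighborhood of each singular point by its Milnor fiber. We obtain a smooth symplectic surface $C$ of degree $d$. It is connected, because components of positive degree would have to meet, and $\chi(C)=3d-d^2$ by the adjunction formula.

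Let $Y$ be the double cover of $\CP$ branched along $C$. By \cite{Rokhlin},
$$b_1(Y)=0,\qquad\chi(Y)=d^2-3d+6,\qquad\operatorname{sign}(Y)=2-\tfrac12d^2.$$
It follows that
$$b_2^-(Y)=\tfrac12\big(\chi(Y)-2-\operatorname{sign}(Y)\big)=\tfrac34d(d-2)+1.$$
The part of $Y$ lying over a ball around the $A_\mu$ point is the Milnor fiber of $z^2=y^2-x^{\mu+1}$. Its intersection form is negative definite of rank $\mu$. Hence $\mu\leq b_2^-(Y)=\mu(d)$. $\Box$

\bigskip

In the extreme case of Theorem \ref{thm:A}, a single chain of $(-2)$-spheres spans a maximal negative definite subspace of $H_2(Y;\mathbb Q)$. The cables at the threshold in Theorem \ref{thm:main} are extreme in the same way, since their signature leaves no room for a further negative crossing. In both problems, then, quasipositive factorizations achieve everything that the double branched cover allows.

\end{document}
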